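# Validity of dynamic epistemic schemas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic epistemic logics are not closed under substitution. The formula $x\to\langle x\rangle x$, which says that a fact remains true after it is announced, is valid, but its instance for a Moore sentence is not. Van Benthem asked whether the *schematically valid* formulas, those whose instances are all valid, can be decided and axiomatized. The known answers, due to Holliday, Hoshi and Icard, concern only public announcements. Their decision procedure needs infinitely many or fully introspective agents, and their axiomatization needs infinitely many.

We answer both questions for arbitrary action models, with or without relativized common knowledge, for every finite number of agents and nine standard base logics from K to S5. Adapting the canonical contexts of Esparza and Rubio, we compute for each formula one substitution that tests its schematic validity. The construction also yields a complete Hilbert calculus. Finally, for two or more agents over K, T, S4, KD45 or S5, we show that schematic validity is PSPACE-complete for announcements, EXPTIME-complete if relativized common knowledge is added, and 2EXPTIME-complete for action models. The last bound holds even without common knowledge.

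## 1 Introduction

Some validities of public announcement logic [17] are general laws, while others hold only for atomic facts. Write $\langle\psi\rangle\theta$ for "$\psi$ is true, and $\theta$ holds after $\psi$ is announced". The formula
$$x\to\langle x\rangle x \tag{1}$$
is valid, because announcements do not change the values of variables. It fails if $x$ is replaced by the Moore sentence $p\wedge\Diamond_a\neg p$. In contrast, every instance of the composition law
$$\langle x\rangle\langle y\rangle z\leftrightarrow\langle\langle x\rangle y\rangle z \tag{2}$$
is valid. Formulas of the second kind are called *schematically valid*, and they form the *substitution core* of the logic.

For a third example, let the set $A$ of agents be finite, let $\Box x:=\bigwedge_{a\in A}\Box_a x$, and consider
$$x\wedge\Box x\;\to\;\big(\langle\Box x\rangle y\leftrightarrow\langle x\wedge\Box x\rangle y\big). \tag{3}$$
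This formula is schematically valid: at a world satisfying $x\wedge\Box x$, both announcements leave the same reachable submodel. Over arbitrary Kripke models it ceases to be so if there is a further agent $c\notin A$, as the substitution $y:=\Diamond_c\neg x$ shows. So the substitution core depends on the number of agents.

Van Benthem [4] asked whether the substitution core is decidable and axiomatizable. Holliday, Hoshi and Icard [14] proved decidability for public announcement logic (PAL) and its extension with relativized common knowledge (PAL-RC) in two settings: infinitely many agents, and finitely many fully introspective agents. They also axiomatized the substitution core of PAL for infinitely many agents [13], where laws like (3) do not arise. As far as we know, the following questions have remained open.

1. Is schematic validity decidable for finitely many agents that are not fully introspective? Is it decidable for the action models of Baltag, Moss and Solecki [3], that is, for dynamic epistemic logic (DEL)?
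2. How can it be axiomatized for finitely many agents, and for action models?
3. What is its complexity?

We answer them using an idea that Esparza and Rubio [10] introduced for temporal formulas with unknown contexts. They replace each application of an unknown context by a fresh atom and add constraints relating these atoms, in the manner of Ackermann's elimination of function symbols [1]. To show that the constraints suffice, they build a *canonical context*: a table that tests which argument it has received and returns the corresponding atom. In our setting the unknown is a variable $x$, and its argument is the updated model in which it is evaluated.

**First result.** For every formula $\varphi$ one can compute a *canonical instantiation* $\kappa_\varphi$ such that $\varphi$ is schematically valid iff $\kappa_\varphi(\varphi)$ is valid (Theorem 11). It has the form
$$\kappa_\varphi(x)=\bigwedge_h\,(\mathit{is}_h\to p_{h,x}).$$
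Here $h$ ranges over the sequences of events after which $\varphi$ evaluates $x$, the atom $p_{h,x}$ is fresh, and $\mathit{is}_h$ says that the current model looks like the result of $h$. The only constraint on the atoms is that $p_{h,x}$ and $p_{g,x}$ agree wherever $h$ and $g$ produce bisimilar copies of the same world. This constraint survives the identification of worlds of equal type, and so schematic validity is decidable.

**Second result.** The substitution core is axiomatized by reduction axioms for everything except variables, an induction rule for common knowledge, and a rule that establishes bisimulations (Theorem 17). For PAL we obtain a finite calculus whose only non-standard rule is
$$\frac{\chi\to\psi\wedge\theta\wedge\Box(\psi\vee\theta\to\chi)}{\chi\to(\langle\psi\rangle\alpha\leftrightarrow\langle\theta\rangle\alpha)}\tag{Loc}$$
For example, (3) follows with $\chi:=x\wedge\Box x$.

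**Third result.** We determine the complexity (Corollary 22). For announcements it matches that of ordinary validity [16]. For action models, ordinary validity over K is coNEXPTIME-complete [2], and becomes 2EXPTIME-complete when common knowledge is added [8]. Schematic validity is 2EXPTIME-complete already without common knowledge.

**Structure of the paper.** Section 2 defines the logics. Sections 3, 4 and 5 prove the three results, and Section 6 concludes. Appendix A contains the proof of the PSPACE bound.

## 2 Dynamic epistemic schemas

**Dynamic epistemic logic.** Fix a finite nonempty set $A$ of agents and a countably infinite set of variables. Formulas are given by
$$\varphi::=x\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond_a\varphi\mid U_G(\varphi,\varphi)\mid\langle\mathsf E,F\rangle\varphi,$$
where $a\in A$ and $G\subseteq A$. An *action model* $\mathsf E$ is a finite set of events, with a relation $\to_a$ for each agent and a formula $\mathit{pre}(e)$ for each event. The set $F\subseteq\mathsf E$ is nonempty, and we write $\langle\mathsf E,e\rangle$ if $F=\{e\}$. The size $|\varphi|$ counts action models in full at each occurrence. Boxes are the duals of diamonds, and relativized common knowledge [5] is $C_G(\psi,\theta):=\neg U_G(\psi,\neg\theta)$.

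Formulas are interpreted in Kripke models $M=(W,(R_a)_{a\in A},V)$. A *$G$-path* is a path all of whose steps belong to agents of $G$. The formula $U_G(\psi,\theta)$ holds at $w$ if some nonempty $G$-path from $w$ satisfies $\psi$ at every world after the first, and $\theta$ at the last.

The worlds of the product $M\otimes\mathsf E$ are the pairs $(w,e)$ with $M,w\models\mathit{pre}(e)$. Its relations are defined componentwise, and $(w,e)$ satisfies the same variables as $w$. The formula $\langle\mathsf E,F\rangle\psi$ holds at $w$ if, for some $e\in F$, the pair $(w,e)$ is a world of $M\otimes\mathsf E$ satisfying $\psi$. All formulas are invariant under bisimulation [3, 5].

We call the full language DEL-RC, and its fragment without $U$ is DEL. The *announcement* of $\psi$ is the action model with one event, precondition $\psi$, and a loop for every agent. Allowing only announcements gives PAL-RC and PAL.

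We fix a *base logic* $L$ among K, KD, T, K4, KD4, S4, K45, KD45 and S5. An *$L$-model* is a model whose relations are serial, reflexive, transitive or Euclidean as $L$ requires. A formula is *valid* if it holds at all worlds of all $L$-models. Products are not required to be $L$-models.

**Instantiations and histories.** An *instantiation* $\sigma$ maps variables to formulas. It acts on a formula by simultaneous substitution, also inside preconditions.

**Definition 1 (schematic validity).** A formula $\varphi$ is *schematically valid* if $\sigma(\varphi)$ is valid for every instantiation $\sigma$.

Theorem 11 will show that basic modal formulas suffice as values of $\sigma$. Hence it does not matter whether, for a fragment, $\sigma$ ranges over that fragment or over the full language.

A *scope* is a finite sequence $\Sigma=\mathsf E_1\cdots\mathsf E_k$ of action models. A *history over* $\Sigma$ is a sequence $h=(\mathsf E_1,e_1)\cdots(\mathsf E_k,e_k)$, and $\varepsilon$ is the empty history. We write $h\to_a g$ if $h$ and $g$ have the same scope and are related componentwise, so $\varepsilon\to_a\varepsilon$. We put $\langle h\rangle\psi:=\langle\mathsf E_1,e_1\rangle\cdots\langle\mathsf E_k,e_k\rangle\psi$.

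The worlds of the iterated product $M\otimes\Sigma$ are the pairs $(w,h)$ with $M,w\models\langle h\rangle\top$. Such a pair satisfies $\psi$ iff $M,w\models\langle h\rangle\psi$.

## 3 Validity of dynamic epistemic schemas

Throughout the section we fix a formula $\varphi$. As in [13], we let the value of a variable change under updates. We determine exactly which changes can be produced by an instantiation.

### 3.1 Decontextualization

Each occurrence of a subformula in $\varphi$, including those inside preconditions, has a scope. It lists the action models whose modalities govern the occurrence, outermost first. An action model does not govern its own preconditions. Let $H$ be the set of all histories over these scopes.

**Definition 2 (atoms and clauses).** Whenever $\psi$ occurs with scope $\Sigma$ and $h$ is a history over $\Sigma$, we introduce fresh variables $p_{h,\psi}$ and $\mathit{ex}_h:=p_{h,\top}$, called *atoms*. The *reading* of $p_{h,\psi}$ is $\langle h\rangle\psi$. The *clauses* of $\varphi$ are the following formulas, each taken whenever its leftmost atom exists:
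$$\mathit{ex}_\varepsilon,\qquad \mathit{ex}_{h(\mathsf E,e)}\leftrightarrow p_{h,\mathit{pre}(e)},\qquad p_{h,x}\to \mathit{ex}_h, \tag{4}$$
$$p_{h,\neg\psi}\leftrightarrow \mathit{ex}_h\wedge\neg p_{h,\psi},\qquad p_{h,\psi\wedge\theta}\leftrightarrow p_{h,\psi}\wedge p_{h,\theta},\qquad p_{h,\langle\mathsf E,F\rangle\psi}\leftrightarrow\bigvee_{e\in F}p_{h(\mathsf E,e),\psi}, \tag{5}$$
$$p_{h,\Diamond_a\psi}\leftrightarrow \mathit{ex}_h\wedge\bigvee_{h\to_a g}\Diamond_a\,p_{g,\psi}, \tag{6}$$
$$p_{h,U_G(\psi,\theta)}\leftrightarrow \mathit{ex}_h\wedge\bigvee_{a\in G}\ \bigvee_{h\to_a g}\Diamond_a\big(p_{g,\psi}\wedge(p_{g,\theta}\vee p_{g,U_G(\psi,\theta)})\big). \tag{7}$$

By induction on $\psi$, the clauses propositionally imply $p_{h,\psi}\to\mathit{ex}_h$. Subformulas are labelled by histories also in the procedures for ordinary validity [2, 16], but there the value of $x$ is independent of $h$. We need a weaker constraint.

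**Definition 3 (unfolding and vertical bisimulation).** The *unfolding* $N[H]$ of a model $N$ has as *nodes* the pairs $(w,h)$ with $h\in H$ and $N,w\models\mathit{ex}_h$. There is an $a$-edge from $(w,h)$ to $(v,g)$ iff $wR_av$ and $h\to_a g$. The node $(w,h)$ satisfies the same variables as $w$.

A bisimulation on $N[H]$ is *vertical* if it relates only nodes with the same first component. We write $h\sim_w g$ if some vertical bisimulation relates $(w,h)$ and $(w,g)$.

Thus $\sim_w$ is an equivalence on the histories $h$ with $w\models\mathit{ex}_h$. The notion is close to the action emulations of van Eijck, Ruan and Sadzik [9], which characterize when two action models have the same effect.

**Definition 4 (coherent model).** An $L$-model $N$ is *coherent* if the following conditions hold at every world $w$.

- **(C1)** All clauses hold.
- **(C2)** If $p_{h,U_G(\psi,\theta)}$ holds, then $(w,h)$ has a *fulfilling path*. This is a nonempty $G$-path in $N[H]$ such that $v\models p_{g,\psi}$ for every node $(v,g)$ after the first, and $v\models p_{g,\theta}$ for the last.
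- **(C3)** If $h\sim_w g$, then $p_{h,x}\leftrightarrow p_{g,x}$ holds for every variable $x$ for which both atoms exist.

**Lemma 5.** For every $L$-model $M$ and instantiation $\sigma$ there is a coherent model on the same frame in which $p_{\varepsilon,\varphi}$ holds exactly at the worlds where $M$ satisfies $\sigma(\varphi)$.

*Proof.* Let $N$ make $p_{h,\psi}$ true where $M$ satisfies $\sigma(\langle h\rangle\psi)$. The frame of $N[H]$ is the disjoint union of the frames of the products $M\otimes\sigma(\Sigma)$, one for each scope $\Sigma$ of $\varphi$. Conditions (C1) and (C2) restate the semantics. In these products a node $(w,h)$ has the variables that $w$ has in $M$. So a vertical bisimulation is also a bisimulation on their union, and (C3) follows from the bisimulation invariance of $\sigma(x)$. ∎

### 3.2 Canonical instantiation

We now prove a converse for finite models. Let $N$ be finite and coherent, and expand it with a fresh variable $q_w$ for each world $w$, true only at $w$. The bisimulations on $N[H]$ that respect these names are exactly the vertical ones. For a node $\nu=(w,h)$ define the usual characteristic formulas
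$$\delta^0_\nu:=q_w,\qquad \delta^{k+1}_\nu:=q_w\wedge\bigwedge_{a\in A}\Big(\bigwedge_{\nu R_a\mu}\Diamond_a\delta^k_\mu\ \wedge\ \Box_a\bigvee_{\nu R_a\mu}\delta^k_\mu\Big).$$
The formula $\delta^k_\nu$ defines the class of $\nu$ after $k$ rounds of partition refinement. The refinement is stable after $m$ rounds, where $m$ is the number of nodes. Therefore
$$\mathit{is}_h:=\bigvee_{w\models \mathit{ex}_h}\delta^m_{(w,h)}$$
holds at a node $(w,g)$ iff $g\sim_w h$.

**Definition 6 (canonical instantiation).** The *canonical instantiation* of $N$ maps each variable $x$ of $\varphi$ to
$$\kappa_N(x):=\bigwedge_{h}\,(\mathit{is}_h\to p_{h,x}),$$
where $h$ ranges over the histories for which $p_{h,x}$ exists.

**Example 7.** Let $\varphi$ be formula (1), and let $h$ be the announcement of $x$. Take two worlds $w,v$ that no agent distinguishes. Make $p:=p_{\varepsilon,x}$ true only at $w$, make $p_{h,x}$ false everywhere, and let the clauses determine the other atoms. The nodes are $(w,\varepsilon)$, $(v,\varepsilon)$ and $(w,h)$. Since $\varepsilon\not\sim_w h$, the model is coherent.

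On these nodes, $\mathit{is}_\varepsilon$ is equivalent to $\Diamond_a\neg p$, and $\mathit{is}_h$ to its negation. So $\kappa_N(x)$ is equivalent to the Moore sentence $p\wedge\Diamond_a\neg p$.

**Lemma 8 (fundamental property).** If $N$ is finite and coherent, then $N,w\models\kappa_N(\varphi)$ iff $N,w\models p_{\varepsilon,\varphi}$.

*Proof.* Write $\kappa$ for $\kappa_N$. For a scope $\Sigma$, let $N[\Sigma]$ be the part of $N[H]$ formed by the histories over $\Sigma$. No edge leaves this part. We prove the following claim by structural induction on occurrences. The lemma is the case of $\varphi$ itself, whose scope is empty.

*Claim.* If $\psi$ occurs with scope $\Sigma$ and $N\otimes\kappa(\Sigma)=N[\Sigma]$, then a node $(w,h)$ of $N[\Sigma]$ satisfies $\kappa(\psi)$ iff $w\models p_{h,\psi}$.

- For a variable $x$, the formula $\kappa(x)$ holds at $(w,h)$ iff $w$ satisfies all atoms $p_{g,x}$ with $g\sim_w h$. One of them is $p_{h,x}$, and by (C3) they all have the same value.
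- The cases of $\top$, $\neg$, $\wedge$ and $\Diamond_a$ follow from the clauses and the induction hypothesis.
- For $U_G(\psi,\theta)$, the induction hypothesis shows that the instance holds at $(w,h)$ iff there is a fulfilling path. If the atom holds at $w$, such a path exists by (C2). The converse follows from (7), by induction on the length of the path.
- For $\langle\mathsf E,F\rangle\psi$, the induction hypothesis for the preconditions and (4) give $N[\Sigma]\otimes\kappa(\mathsf E)=N[\Sigma\mathsf E]$. So the induction hypothesis applies to $\psi$, and (5) concludes. ∎

### 3.3 A universal coherent model

We show that one finite coherent model can stand for all of them. We construct it by Pratt's elimination method [18].

The *letters* of $\varphi$ are its atoms and its *modal letters*. The latter are the subformulas $\Diamond_a\beta$ of the clauses, together with the formulas $\Diamond_a\top$. In each of them $\beta$ is a Boolean combination of atoms.

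**Definition 9 (types and elimination).** A *type* is a truth assignment to the letters that propositionally satisfies the clauses. If $L$ is serial, it must satisfy every $\Diamond_a\top$. If $L$ is reflexive, it must satisfy $\beta\to\Diamond_a\beta$ for every modal letter. We put $tR_au$ if, for every modal letter $\Diamond_a\beta$:

- **(R1)** $u\models\beta$ implies $t\models\Diamond_a\beta$;
- **(R2)** if $L$ is transitive, $u\models\Diamond_a\beta$ implies $t\models\Diamond_a\beta$;
- **(R3)** if $L$ is K45, KD45 or S5, $t\models\Diamond_a\beta$ implies $u\models\Diamond_a\beta$.

We regard a set $S$ of types as a model with these relations, in which each type satisfies the atoms it makes true. A type $t\in S$ is *defective* if it makes some $\Diamond_a\beta$ true but has no $a$-successor in $S$ satisfying $\beta$, or if (C2) or (C3) fails at $t$ in $S$. Starting from all types, we remove defective types one at a time, in a fixed order, until none is left. The result is $N_\varphi$.

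**Lemma 10.** $N_\varphi$ is coherent, and it contains the type of every world of every coherent model.

*Proof.* The relations are reflexive, transitive or Euclidean as required, directly from Definition 9. By (R1) and the absence of defects, every modal letter has at $t$ the value that $t$ assigns to it. This gives seriality where required, and (C1). Conditions (C2) and (C3) hold because no type is defective.

Now let $N$ be coherent, and let $\tau(w)$ be the type of the world $w$. The map $\tau$ preserves atoms. Since $N$ is an $L$-model, $wR_av$ implies $\tau(w)R_a\tau(v)$. It suffices to show that no $\tau(w)$ is defective in a set $S$ containing the image of $\tau$. Successors and fulfilling paths are carried over by $\tau$, so only (C3) needs an argument.

We claim that
$$Z:=\{((v,h),(v,g))\mid h\sim_{\tau(v)}g\text{ in }S\}$$
is a vertical bisimulation on $N[H]$. It is symmetric, so we check one direction. Take a pair in $Z$ and an $a$-edge from $(v,h)$ to $(v',h')$. Its image is an $a$-edge from $(\tau(v),h)$ to $(\tau(v'),h')$. Hence some $g'$ satisfies $g\to_a g'$ and $h'\sim_{\tau(v')}g'$. Then $(v',g')$ is an $a$-successor of $(v,g)$, and $Z$ relates $(v',h')$ to it.

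So $h\sim_{\tau(w)}g$ in $S$ implies $h\sim_w g$ in $N$. Condition (C3) at $w$ therefore gives (C3) at $\tau(w)$. ∎

We define $\kappa_\varphi:=\kappa_{N_\varphi}$.

**Theorem 11.** For every formula $\varphi$ the following are equivalent:

1. $\varphi$ is schematically valid;
2. $\kappa_\varphi(\varphi)$ is valid;
3. every type in $N_\varphi$ satisfies $p_{\varepsilon,\varphi}$;
4. every world of every coherent model satisfies $p_{\varepsilon,\varphi}$.

*Proof.* Item 1 implies item 2 by definition. Item 2 implies item 3 by Lemma 8, item 3 implies item 4 by Lemma 10, and item 4 implies item 1 by Lemma 5. ∎

**Corollary 12.** Schematic validity is in 2EXPTIME for DEL-RC, and in EXPTIME for PAL-RC.

*Proof.* There are at most $2^{|\varphi|}$ histories over each scope, and only one in the case of announcements. So the number $s$ of letters is $O(|\varphi|2^{|\varphi|})$ in general, and $O(|\varphi|)$ for PAL-RC. The elimination has at most $2^s$ rounds. Each round computes reachability and bisimilarity in a graph with at most $s2^s$ nodes, which takes time polynomial in the size of the graph. ∎

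### 3.4 Validity of announcement schemas

Let $\varphi$ be a formula of PAL-RC. Then $h\to_a g$ iff $h=g$, and vertical bisimilarity has a simple description. A *witness for $(h,g)$ at $w$* is a possibly empty path from $w$ whose last world satisfies exactly one of $\mathit{ex}_h,\mathit{ex}_g$ and whose earlier worlds satisfy both.

**Lemma 13.** If $w\models\mathit{ex}_h\wedge\mathit{ex}_g$, then $h\sim_w g$ iff there is no witness for $(h,g)$ at $w$.

*Proof.* A vertical bisimulation relating $(w,h)$ and $(w,g)$ would have to relate $(v,h)$ and $(v,g)$ for each successive world $v$ of a witness. This is impossible at the last world. Conversely, consider the worlds $v$ that satisfy $\mathit{ex}_h\wedge\mathit{ex}_g$ and have no witness. The corresponding pairs $((v,h),(v,g))$ form a vertical bisimulation. ∎

This gives an analogue of the polynomial reduction of [10]. Let $\Delta$ be the conjunction of the clauses and of all formulas
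$$p_{h,U_G(\psi,\theta)}\to U_G(p_{h,\psi},p_{h,\theta}),$$
$$\mathit{ex}_h\wedge\mathit{ex}_g\wedge C_A(\mathit{ex}_h\vee\mathit{ex}_g,\ \mathit{ex}_h\wedge\mathit{ex}_g)\to(p_{h,x}\leftrightarrow p_{g,x}).$$

**Corollary 14.** A PAL-RC formula $\varphi$ is schematically valid iff the announcement-free formula $\Delta\wedge C_A(\top,\Delta)\to p_{\varepsilon,\varphi}$ is valid. This formula has polynomial size.

*Proof.* By Lemma 13, an $L$-model is coherent iff it satisfies $\Delta$ everywhere. Generated submodels of $L$-models are $L$-models, so the validity of the formula is equivalent to item 4 of Theorem 11. ∎

**Proposition 15.** Schematic validity for PAL is in PSPACE.

The proof, given in Appendix A, adds the letters one at a time and decides recursively which partial types are realized.

## 4 Axiomatization of schematic validity

We show that each step of the elimination can be justified by a derivation.

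**Definition 16 (the calculus).** The calculus $\mathbf S_L$ contains the usual Hilbert system of $L$ for each agent, with modus ponens and necessitation, over the full language. Its further axioms are (4)–(7) with every atom replaced by its reading, for arbitrary histories and formulas, and with an arbitrary formula in place of $x$. It has two further rules.

**(Ind)** Let formulas $\chi_h$ be given for all histories over one scope. From
$$\chi_h\to\Box_a\big(\langle g\rangle\psi\to\neg\langle g\rangle\theta\wedge\chi_g\big)\qquad\text{for all }a\in G\text{ and }h\to_a g,$$
infer $\chi_h\to\neg\langle h\rangle U_G(\psi,\theta)$.

**(Bis)** Let formulas $\chi_{h,g}=\chi_{g,h}$ be given for all histories $h,g$ over finitely many scopes. From
$$\chi_{h,g}\to\langle h\rangle\top\qquad\text{for all }h,g,$$
$$\chi_{h,g}\to\Box_a\Big(\langle h'\rangle\top\to\bigvee_{g\to_a g'}\chi_{h',g'}\Big)\qquad\text{for all }g,\ a\in A\text{ and }h\to_a h',$$
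infer $\chi_{h,g}\to(\langle h\rangle\alpha\leftrightarrow\langle g\rangle\alpha)$.

Rule (Ind) is a relativized form of the action rule of [3]. Rule (Bis) takes the place of the reduction axiom for variables, which is not schematically valid. The use of disjunctions of types as invariants in the next proof follows Kozen and Parikh [15].

**Theorem 17.** A formula is schematically valid iff it is derivable in $\mathbf S_L$. For DEL, PAL-RC and PAL, the derivation can be chosen inside the fragment.

*Proof.* ($\Leftarrow$) Fix an $L$-model $M$ and an instantiation $\sigma$. We show by induction on derivations that the $\sigma$-instance of each derivable formula holds throughout $M$. The axioms restate the semantics, and the standard rules are immediate.

For (Ind), suppose $w\models\sigma(\chi_h)$. Take a $G$-path from $(w,h)$ in the instantiated product that satisfies $\sigma(\psi)$ after its first node. By induction along the path, each later node $(v,g)$ falsifies $\sigma(\theta)$ and has $v\models\sigma(\chi_g)$.

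For (Bis), the premises say that $\{((w,h),(w,g))\mid w\models\sigma(\chi_{h,g})\}$ is a bisimulation on the disjoint union of the instantiated products. The conclusion follows from the invariance of $\sigma(\alpha)$.

($\Rightarrow$) Let $\varphi$ be schematically valid. For a type $t$, let $\hat t$ be the conjunction of the letters and negated letters that $t$ satisfies, with all atoms replaced by their readings. Then $\hat t$ provably implies the reading of every Boolean combination of letters that $t$ satisfies.

We show that $\bigvee_{t\in S}\hat t$ is derivable for each set $S$ that arises in the elimination. This suffices: by Theorem 11, every type in $N_\varphi$ satisfies $p_{\varepsilon,\varphi}$, whose reading is $\varphi$.

For the initial set, the readings of the conditions defining types are derivable, and the disjunction follows propositionally. Assume it is derivable for $S$. If $uR_av$ fails, then $\vdash\hat u\to\Box_a\neg\hat v$. This uses only K if (R1) fails, axiom 4 if (R2) fails, and axiom 5 if (R3) fails. By necessitation we obtain
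$$\vdash\hat u\to\Box_a\bigvee\{\hat v\mid v\in S,\ uR_av\}. \tag{8}$$
It remains to derive $\neg\hat t$ for every $t$ that is defective in $S$.

- Suppose $t$ makes $\Diamond_a\beta$ true, but no $a$-successor satisfies $\beta$. By (8), $\hat t$ implies the readings of both $\Diamond_a\beta$ and $\Box_a\neg\beta$.
- Suppose $t\models p_{h,U_G(\psi,\theta)}$, but $(t,h)$ has no fulfilling path. For $g$ over the scope of $h$, let $\chi_g$ be the disjunction of the $\hat u$ such that $(u,g)$ is a node of $S[H]$ without a fulfilling path. Take such a node, $a\in G$, $g\to_a g'$, and $v\in S$ with $uR_av$ and $v\models p_{g',\psi}$. Then $v\not\models p_{g',\theta}$, and $(v,g')$ is again a node without a fulfilling path. So (8) gives the premises of (Ind). Its conclusion refutes $\hat t$, which is a disjunct of $\chi_h$.
- Suppose (C3) fails at $t$. For $h,g\in H$, let $\chi_{h,g}:=\bigvee\{\hat u\mid u\in S,\ h\sim_u g\}$. The first premise of (Bis) is clear. Let $h\sim_u g$, $h\to_a h'$, and $v\in S$ with $uR_av$. Then either $v\not\models\mathit{ex}_{h'}$, or $h'\sim_v g'$ for some $g'$ with $g\to_a g'$. So (8) gives the second premise. Hence $\hat t$ implies $\langle h\rangle x\leftrightarrow\langle g\rangle x$ whenever $h\sim_t g$, and this refutes $\hat t$.

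The derivation uses only action models of $\varphi$, and uses $U$ only if $\varphi$ does. ∎

**Corollary 18.** The substitution core of PAL is axiomatized by the Hilbert system of $L$, the rule (Loc), and the schemas
$$\langle\top\rangle\alpha\leftrightarrow\alpha,\qquad\langle\psi\rangle\top\leftrightarrow\psi,\qquad\langle\psi\rangle\alpha\to\psi,\qquad\langle\psi\rangle\neg\alpha\leftrightarrow\psi\wedge\neg\langle\psi\rangle\alpha,$$
$$\langle\psi\rangle(\alpha\wedge\beta)\leftrightarrow\langle\psi\rangle\alpha\wedge\langle\psi\rangle\beta,\qquad\langle\psi\rangle\Diamond_a\alpha\leftrightarrow\psi\wedge\Diamond_a\langle\psi\rangle\alpha,\qquad\langle\psi\rangle\langle\theta\rangle\alpha\leftrightarrow\langle\langle\psi\rangle\theta\rangle\alpha.$$
For PAL-RC it suffices to add the cases $h=\varepsilon$ of (7) and (Ind), and the schema
$$\langle\psi\rangle U_G(\alpha,\beta)\leftrightarrow\psi\wedge U_G(\langle\psi\rangle\alpha,\langle\psi\rangle\beta).$$

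*Proof.* The schemas are schematically valid. The premise of (Loc) gives the premises of (Bis) for the announcements $h,g$ of $\psi,\theta$, with $\chi_{h,g}=\chi_{g,h}=\chi$ and all other formulas of the family equal to $\bot$. So the calculus is sound.

For completeness, put $\pi_\varepsilon:=\top$, and $\pi_{h'}:=\langle\pi_h\rangle\psi$ if $h'$ extends $h$ by the announcement of $\psi$. The first and last PAL schemas give $\vdash\langle h\rangle\alpha\leftrightarrow\langle\pi_h\rangle\alpha$ for all $\alpha$, by induction on $h$. With these equivalences, the axioms of $\mathbf S_L$ and the rule (Ind) for announcements reduce to the listed ones.

For announcements, the premises of (Bis) for $(h,g)$ and $(g,h)$ yield
$$\chi_{h,g}\to\pi_h\wedge\pi_g\wedge\Box(\pi_h\vee\pi_g\to\chi_{h,g}).$$
So (Loc) derives the conclusion of (Bis), and Theorem 17 applies. ∎

## 5 Hardness of schematic validity

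Let $|A|\ge2$ and fix $a\in A$. The letter $b$ ranges over the other agents. We construct a DEL formula saying that $x$ distinguishes certain events. Some instantiation will achieve this iff an alternating Turing machine accepts its input.

### 5.1 The reduction

**Words and gates.** Since alternating exponential space equals 2EXPTIME [7], some alternating machine with a 2EXPTIME-complete language uses $2^n$ cells, where $n$ is polynomial in the length of the input. We write configurations as *words* in $\Gamma^{2^n}$, with the state stored in the scanned cell and $|\Gamma|$ a power of two.

We may assume that each configuration $d$ has two successors $\mathit{next}_0(d)$ and $\mathit{next}_1(d)$, both equal to $d$ if $d$ is halting. Letter $j$ of $\mathit{next}_i(d)$ is a fixed function of letters $j-1,j,j+1$ of $d$, with an end marker in place of a missing letter. We use these functions to define $\mathit{next}_i$ on all words. A word is *final* if it contains an accepting state, and *existential* if it contains an existential state.

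A *gate* is a tuple $(d_0,\dots,d_4)$ of words with $d_1=d_2$ and $d_3=d_4$, such that

- $d_1=\mathit{next}_0(d_0)$ and $d_3=\mathit{next}_1(d_0)$, or
- $d_0$ is existential and $d_1=d_3\in\{\mathit{next}_0(d_0),\mathit{next}_1(d_0)\}$.

Let $\mathit{Acc}$ be the least set that contains the final words, and contains $d_0$ whenever it contains the other components of a gate $(d_0,\dots,d_4)$. The machine accepts iff its initial configuration $d_{\mathrm{in}}$ belongs to $\mathit{Acc}$. Because the inputs of a gate are duplicated,
$$\text{no gate has exactly one index } i \text{ with } d_i\notin\mathit{Acc}. \tag{9}$$

**Registers.** As in [2], a sequence of binary choices addresses exponentially many histories. For $1\le k\le n$, let $\mathsf B_k$ have events $0$ and $1$, identity relations, and preconditions $\mathit{pre}(0)=\neg m_k$ and $\mathit{pre}(1)=\top$, where $m_k$ is a variable. We abbreviate $[\mathsf B_k,\{0,1\}]$ to $[\mathsf B_k]$, and $[\mathsf B_1]\cdots[\mathsf B_n]$ to $[\mathsf B]$. Histories over $\mathsf B_1\cdots\mathsf B_n$ are read as binary numbers $j<2^n$, most significant bit first. Put
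$$\mathit{full}:=\bigwedge_{k=1}^n[\mathsf B_1]\cdots[\mathsf B_{k-1}]\neg m_k.$$

A *register* $r$ is a tuple of $\log_2|\Gamma|$ variables. Fix any model and any instantiation $\sigma$, and call a world *full* if it satisfies $\sigma(\mathit{full})$. At a full world $w$ all $2^n$ histories can be executed. There $r$ holds a word $r(w)$, whose letter $j$ is encoded by the values of $\sigma(\langle j\rangle y)$ for $y\in r$.

The following properties of a full world are expressed, under every $\sigma$, by formulas of polynomial size.

1. A Boolean condition $\beta$ on the letters of some registers holds at every position, or at a given position $j$. We use $[\mathsf B]\beta$ or $\langle j\rangle\beta$. Replacing $[\mathsf B_k]$ by $[\mathsf B_k,1]$ restricts the first formula to the positions whose bit $k$ is $1$.
2. Letter $j+1$ of $r'$ equals letter $j$ of $r$, for all $j<2^n-1$. We use the conjunction, over all $k$ and all corresponding $y\in r$ and $y'\in r'$, of
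$$[\mathsf B_1]\cdots[\mathsf B_{k-1}]\big(\langle\mathsf B_k,0\rangle\langle\mathsf B_{k+1},1\rangle\cdots\langle\mathsf B_n,1\rangle y\leftrightarrow\langle\mathsf B_k,1\rangle\langle\mathsf B_{k+1},0\rangle\cdots\langle\mathsf B_n,0\rangle y'\big).$$

We take disjoint registers $r,r_0,r_1,r_3$, and put $r_2:=r_1$ and $r_4:=r_3$. Two auxiliary registers are reserved for the left and right shifts of $r_0$, padded with the end marker. Items 1 and 2 give a formula $\mathit{gate}$ saying that the auxiliary registers hold these shifts and that $r_0,\dots,r_4$ hold a gate.

Item 1 also expresses "$r=r_i$", "$r$ is final" and "$r=d_{\mathrm{in}}$". For the last one, we list the cells individually up to the first power of two exceeding the length of the input, and require a blank wherever a higher bit is $1$.

For an agent $c$, let
$$\mathit{share}_c(r):=[\mathsf B]\bigwedge_{y\in r}\big((y\to\Box_c y)\wedge(\neg y\to\Box_c\neg y)\big).$$
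If its instance holds at a full world $w$, then $r(v)=r(w)$ for every full $c$-successor $v$. With further variables $z_0,\dots,z_4,z_*$, define
$$\mathit{port}_i:=z_i\wedge\mathit{full}\wedge\mathit{gate}\wedge(r=r_i)\wedge\mathit{share}_a(r)\wedge\bigwedge_{b\ne a}\bigwedge_{k=0}^4\mathit{share}_b(r_k),$$
$$\mathit{fin}:=z_*\wedge\mathit{full}\wedge(r\text{ is final}).$$

**The action model.** We use the parity gadget of Cai, Fürer and Immerman [6]. Duplicating its inputs to make it work in one direction only is the idea of Grohe's one-way switches [11].

The action model $\mathsf E$ has the following events:

- the pairs $(i,u)$, where $0\le i\le4$ and $u=(u_0,\dots,u_4)\in\{0,1\}^5$ has even parity, with precondition $\mathit{port}_i$ and *bit* $u_i$;
- one event $*$, with precondition $\mathit{fin}$ and bit $1$.

Two events are $a$-related iff they have the same bit. For $b\ne a$, two pairs are $b$-related iff they have the same $u$, and $*$ is $b$-related only to itself. All these relations are equivalences. Let $F_0$ and $F_1$ be the sets of events $(0,u)$ with bit $0$ and bit $1$, respectively. With a new variable $x$, put
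$$\varphi:=\mathit{port}_0\wedge(r=d_{\mathrm{in}})\wedge[\mathsf E,F_1]x\wedge[\mathsf E,F_0]\neg x.$$

### 5.2 Correctness

**Lemma 19.** If $M,w_0\models\sigma(\varphi)$ for some model $M$ and instantiation $\sigma$, then $d_{\mathrm{in}}\in\mathit{Acc}$.

*Proof.* On $M\otimes\sigma(\mathsf E)$, let $Z$ consist of the identity and of all pairs of worlds
$$\big((w,(i,u)),\ (w,(i,u'))\big)\quad\text{such that }u_k=u'_k\text{ whenever }r_k(w)\in\mathit{Acc}.$$
We show that $Z$ is a bisimulation. It is symmetric and respects variables, so it suffices to match each step from the first component of such a pair. Since all preconditions contain $\mathit{full}$, all worlds of $M$ involved are full.

A $b$-step leads to some $(v,(k,u))$. The registers $r_0,\dots,r_4$ hold the same words at $v$ as at $w$, so $(v,(k,u'))$ matches it.

If $u_i=u'_i$, an $a$-step is matched by a step to the same world. Otherwise $r(w)=r_i(w)\notin\mathit{Acc}$. Let the step lead to $(v,e)$. Then $r(v)=r(w)$ is not final, so $e$ has the form $(k,t)$, with $t_k=u_i$ and $r_k(v)=r(v)\notin\mathit{Acc}$. By (9), there is $k'\ne k$ with $r_{k'}(v)\notin\mathit{Acc}$. Let $t'$ result from $t$ by flipping coordinates $k$ and $k'$. Then $t'$ has even parity and $t'_k=u'_i$, so $(v,(k,t'))$ matches the step.

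Now suppose $r_0(w_0)=d_{\mathrm{in}}\notin\mathit{Acc}$. By (9), $r_k(w_0)\notin\mathit{Acc}$ for some $k\ne0$. Let $u$ be the zero vector, and let $u'$ have ones exactly at $0$ and $k$. Then $Z$ relates $(w_0,(0,u))$ and $(w_0,(0,u'))$. But $\sigma(x)$ is false at the first and true at the second, a contradiction. ∎

**Lemma 20.** If $d_{\mathrm{in}}\in\mathit{Acc}$, then some instance of $\varphi$ is satisfiable in an S5-model.

*Proof.* A *site* is either a final word $d$, or a pair $(\gamma,i)$ of a gate $\gamma=(d_0,\dots,d_4)$ and an index. Its *word* is $d$ or $d_i$, respectively. Two sites are $a$-related if they have the same word. They are $b$-related if they are equal or are pairs with the same gate.

The worlds of $M$ are the pairs $(s,k)$, where $s$ is a site and $0\le k\le n$. Two worlds are related iff their sites are, so $M$ is an S5-model. The valuation is as follows:

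- $m_k$ holds at the worlds with second component $k$;
- a fresh name $q_s$ holds at the worlds with site $s$;
- $z_i$ holds over the sites $(\gamma,i)$, and $z_*$ over the remaining sites.

The instantiation $\sigma$ fixes the variables $m_k$, $z_i$ and $z_*$. The full worlds are then the worlds $(s,0)$. After the history $j$, the formula $\Diamond_a m_k$ holds at a surviving world iff bit $k$ of $j$ is $1$. Hence
$$q_s\wedge\bigwedge_{j_k=1}\Diamond_a m_k\wedge\bigwedge_{j_k=0}\neg\Diamond_a m_k$$
identifies both the site $s$ and the history $j$. By instantiating the register variables with disjunctions of such formulas, we can give the registers any contents that depend only on the site.

We let $r$ hold the word of the site. At $(\gamma,i)$ we let $r_0,\dots,r_4$ hold $\gamma$, and the auxiliary registers hold the correct shifts. Then $\sigma(\mathit{port}_i)$ holds exactly at the worlds $((\gamma,i),0)$, and $\sigma(\mathit{fin})$ exactly at the worlds $(d,0)$ with $d$ final. This determines $M\otimes\sigma(\mathsf E)$, since $x$ does not occur in $\mathsf E$.

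By induction on the definition of $\mathit{Acc}$, we construct for each $d\in\mathit{Acc}$ a formula $\beta_d$ with the following property: at every world of $M\otimes\sigma(\mathsf E)$ whose site has word $d$, it holds iff the event has bit $1$.

For final $d$, take $\beta_d:=\Diamond_a q_d$. This works because the only world named $q_d$ has the event $*$. If $d=d_0$ is obtained from the gate $\gamma$, choose an agent $b\neq a$ and take
$$\beta_{d}:=\Diamond_a\Big(q_{(\gamma,0)}\wedge\bigoplus_{i=1}^4\Diamond_b\big(q_{(\gamma,i)}\wedge\beta_{d_i}\big)\Big),$$
where $\oplus$ is exclusive disjunction. Consider the world with site $(\gamma,0)$ and event $(0,u)$. Its only $b$-successor named $q_{(\gamma,i)}$ has event $(i,u)$. So the exclusive disjunction has the value $u_1\oplus\dots\oplus u_4=u_0$. Every world whose site has word $d$ has $a$-successors named $q_{(\gamma,0)}$, and for all of them $u_0$ is its own bit. Thus $\beta_d$ has the required property.

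Finally, put $\sigma(x):=\beta_{d_{\mathrm{in}}}$. Then $\sigma(\varphi)$ holds at $((\gamma,0),0)$ for any gate $\gamma$ with $d_0=d_{\mathrm{in}}$. ∎

**Theorem 21.** For every base logic and $|A|\ge2$, schematic validity is 2EXPTIME-complete for DEL and for DEL-RC. Hardness holds even if all relations of all action models are equivalences.

*Proof.* The formula $\varphi$ is computable in polynomial time, and every S5-model is an $L$-model. By Lemmas 19 and 20, $\neg\varphi$ is schematically valid iff the machine does not accept. Hardness follows because 2EXPTIME is closed under complement. Membership is Corollary 12. ∎

**Corollary 22.** Let $|A|\ge2$, and let $L$ be K, T, S4, KD45 or S5. Schematic validity is PSPACE-complete for PAL, EXPTIME-complete for PAL-RC, and 2EXPTIME-complete for DEL and DEL-RC.

*Proof.* For formulas without action models, validity and schematic validity coincide. In these five logics with at least two agents, validity of such formulas is PSPACE-hard without common knowledge and EXPTIME-hard with it [12]. The rest follows from Proposition 15, Corollary 12 and Theorem 21. ∎

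## 6 Conclusions

Invariance under vertical bisimulation is the only restriction on how a substituted formula can behave under the updates of a schema. A canonical instantiation realizes every behaviour that respects it on a finite model. This yields a decision procedure, a complete calculus and tight complexity bounds for the substitution cores of PAL, PAL-RC, DEL and DEL-RC with finitely many agents.

We have not treated events that change facts, for which substitution into the assigned variables would first have to be defined. For a single agent we obtain the axiomatization and the upper bounds, but we do not claim that the bounds are tight.

## A Proof of Proposition 15

Let $\varphi$ be a PAL formula. List its $s=O(|\varphi|)$ letters as $\ell_1,\dots,\ell_s$. We start with the letters $\Diamond_a\top$, and continue in the order in which a recursive evaluation of $\varphi$ first determines them, treating each announced formula before the formula it governs. Then every letter is of one of three kinds:

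- an atom that its clause defines as a Boolean combination of earlier letters;
- an atom $p_{h,x}$, listed after $\mathit{ex}_h$;
- a modal letter over earlier atoms.

Define *$k$-types* and *$k$-coherent models* by keeping only $\ell_1,\dots,\ell_k$ and the conditions that mention no other letter. A $k$-type *separates* $(h,g)$ if it satisfies $\mathit{ex}_h\wedge\mathit{ex}_g$ and gives different values to $p_{h,x}$ and $p_{g,x}$ for some $x$. By Lemma 13, (C3) says that each world has a witness for every pair that its type separates. Condition (C2) is void.

Let $N_k$ be the set of $k$-types realized in $k$-coherent models, with the relations of Definition 9. The type map of a $k$-coherent model preserves edges and atoms. So each $t\in N_k$ inherits successors and witnesses from a world that realizes it. Hence $N_k$ is $k$-coherent, and $t$ has type $t$ in it. The model $N_0$ consists of the empty type, and $N_s=N_\varphi$ by Lemma 10.

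We decide membership in $N_k$, given a subroutine for membership in $N:=N_{k-1}$, in space bounded by a fixed polynomial in $|\varphi|$. The recursion has depth $s$, so item 3 of Theorem 11 can then be checked in polynomial space. The existence of a witness in $N$ is a reachability question in a graph of exponential size, and Savitch's algorithm decides it within this bound.

Let $t^-$ be the restriction of a $k$-type $t$ to the first $k-1$ letters. Call $t$ a *candidate* if $t^-\in N$. Every member of $N_k$ is a candidate.

**Defined atoms.** Every candidate belongs to $N_k$, since we can evaluate the definition of $\ell_k$ in $N$.

**Atoms $p_{h,x}$.** A candidate $t$ belongs to $N_k$ iff $t^-$ has a witness in $N$ for every pair separated by $t$. Necessity follows by applying the type map.

For sufficiency, we interpret $p_{h,x}$ on $N$. At $t^-$ we use its value in $t$. At any other $u$, we copy the value of an earlier atom $p_{g,x}$ with $g\sim_u h$ if there is one, and use false otherwise. The choice of $g$ is irrelevant, because $N$ is $(k-1)$-coherent and $\sim_u$ is an equivalence. The resulting model is $k$-coherent and realizes $t$.

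**Modal letters.** Let $\ell_k$ be a letter of agent $a$. For a pair $(h,g)$, let $Q_{h,g}\subseteq N$ be the set of types with a witness in $N$. Let $Q'_{h,g}$ be the set of those with a witness that is empty or begins with a step of an agent other than $a$. The *demands* of a candidate $t$ are the following subsets of $N$:

- the set $\{u\in N\mid u\models\beta\}$, for each letter $\Diamond_a\beta$ true in $t$;
- for each pair $(h,g)$ separated by $t$ with $t^-\notin Q'_{h,g}$, the set $Q'_{h,g}$ if $L$ is transitive, and $Q_{h,g}$ otherwise.

There are polynomially many possible demands, each named by a letter or a pair.

We use the following construction twice. To *attach* a set $S$ of candidates to $N$, add them as new worlds. Let $\pi$ fix $N$ and send $t\in S$ to $t^-$. Pull back along $\pi$ the atoms and the relations of all agents other than $a$. Keep the relation $R_a$ on $N$, with no $a$-edges from $N$ to $S$.

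This preserves the frame conditions and the values of the modal letters of the other agents. Old worlds keep their witnesses. A new world $t$ has a witness for $(h,g)$ whenever $t^-\in Q'_{h,g}$. It remains to choose the $a$-successors of the new worlds.

*Case 1: $L$ is not transitive.* Then $tR_au$ involves only the atoms of $u$, so it makes sense for $u\in N$. We claim that $t\in N_k$ iff every demand of $t$ contains some $u$ with $tR_au$.

Suppose a world realizes $t$. Its $a$-successors meet the demands of the first kind. If $t$ separates $(h,g)$ and $t^-\notin Q'_{h,g}$, a witness at this world must begin with an $a$-step. The target of this step meets the demand $Q_{h,g}$.

Conversely, attach $\{t\}$. Give $t$ an $a$-edge to every $u\in N$ with $tR_au$, and a loop if $L$ is reflexive. By (R1) and the first kind of demand, the new world has type $t$, and the model is an $L$-model. The second kind of demand supplies the missing witnesses. This proves the claim, and its condition can be tested by enumerating $N$.

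*Case 2: $L$ is transitive.* Let $S$ be the largest set of candidates such that, for every $t\in S$ and every demand $P$ of $t$, some $u\in S$ satisfies $tR_au$ and $u^-\in P$. We claim that $N_k=S$.

The set $N_k$ has the defining property of $S$. For demands of the first kind this is clear. For the second kind, transitivity shortens the initial $a$-steps of a witness to a single step, and the target of that step meets the demand $Q'_{h,g}$. So $N_k\subseteq S$.

Conversely, attach $S$, with the relation $R_a$ among the new worlds. This gives an $L$-model in which each new world $t$ has type $t$. If $t$ separates $(h,g)$, then either $t^-\in Q'_{h,g}$, or $t$ has an $a$-successor $u$ with $u^-\in Q'_{h,g}$. In both cases $t$ has a witness. So $S\subseteq N_k$.

To decide membership in $S$, let $D(t)$ be the set of letters of agent $a$ that are true in $t$. The condition $tR_au$ depends on $t$ only through $D(t)$, so we may write $D\,R_a\,u$. By (R2), it implies $D(u)\subseteq D$. Let $J$ be the greatest solution of the monotone system
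$$J(D)=\{P\mid\text{some candidate }u\text{ has }D\,R_a\,u,\ u^-\in P,\text{ and all its demands in }J(D(u))\}.$$
The candidates $t$ whose demands all lie in $J(D(t))$ have the defining property of $S$. Conversely, assigning to each $D$ the demands met by its successors in $S$ gives a post-fixed point of the system. Hence $t\in S$ iff all demands of $t$ lie in $J(D(t))$.

The equation for $J(D)$ mentions only $J(D')$ with $D'\subseteq D$. We therefore compute $J(D)$ by downward iteration from the set of all demands, which takes polynomially many rounds. In each round we enumerate the candidates, and recompute $J(D')$ recursively whenever $D'\subsetneq D$ is needed. This recursion has depth at most $s+1$ and stores polynomially many bits at each level. ∎
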